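\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rea}{\operatorname{Re}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\capa}{\operatorname{Cap}}
\newcommand{\ndiam}{\operatorname{n-Diam}}
\newcommand{\defeq}{\mathrel{\mathop:}=}

\title[Elementary proofs of geometric Schwarz lemmas]{Elementary proofs of
the diameter, capacity and area versions of Schwarz's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30C80}

\begin{document}

\begin{abstract}
In 2008, Burckel, Marshall, Minda, Poggi-Corradini and Ransford extended a
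1907 theorem of Landau and Toeplitz by proving Schwarz lemmas for
$n$-diameter, capacity and area. Their treatment of the first two rests on
potential theory, in particular on P\'olya's inequality between area and
capacity. We replace the potential theory by the law of cosines, and obtain
one short proof for capacity and all the $n$-diameters, including the
extremal case. We also derive the area version from the ordinary Schwarz
Lemma and the Riemann Mapping Theorem, without the isoperimetric inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Schwarz's Lemma and the Landau-Toeplitz Theorem}
Throughout, $\D$ is the open unit disk in $\C$, $\T$ is its boundary, and
$r\D$, $r\T$ are their dilates by $r>0$. The maps $z\mapsto az+b$, constants
included, are called {\em linear}. ``Increasing'' is meant in the weak sense,
and image sets are always measured without multiplicity.

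Let $f$ be analytic in $\D$. One form of Schwarz's Lemma says that
$r^{-1}\max_{|z|=r}|f(z)-f(0)|$ increases strictly with $r$ unless $f$ is
linear. Landau and Toeplitz \cite{LT} found a counterpart for the diameter: if
$f(\D)$ has diameter $2$, then $f(r\D)$ has diameter at most $2r$ and
$|f'(0)|\le 1$, and only linear maps give equality. The delicate point, there
and in the next theorem, is the case of equality.

\subsection{Higher diameters and capacity}
For an integer $n\ge2$ put $N\defeq n(n-1)/2$ and
$V(\zeta_1,\dots,\zeta_n)\defeq\prod_{j<k}(\zeta_k-\zeta_j)$. The
{\sf $n$-diameter} of a bounded set $E\subset\C$ is
\[
d_n(E)\defeq\sup_{\zeta_1,\dots,\zeta_n\in E}|V(\zeta_1,\dots,\zeta_n)|^{1/N}.
\]
These numbers decrease to the {\sf transfinite diameter}, or {\sf capacity},
$d_\infty(E)$. Each $d_n$, $2\le n\le\infty$, is monotone under inclusion,
scales like a length under linear maps, and is unchanged by passing to the
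closure. The roots of unity show that $d_n(\D)\ge1$. Define
\[
\phi_n(r)\defeq\frac{d_n(f(r\D))}{r\,d_n(\D)}
\qquad(0<r<1,\quad 2\le n\le\infty).
\]
These are the functions denoted $\phi_{\ndiam}$ and, for $n=\infty$,
$\phi_{\capa}$ by Burckel, Marshall, Minda, Poggi-Corradini and Ransford
\cite{BMMPR}. Our chief purpose is to give a simpler proof of their main
theorem. We state it in the stronger form given in their Remark~1.8.

\begin{theorem}[{\cite[Theorem 1.6]{BMMPR}}]\label{thm:main}
Let $f$ be analytic in $\D$ and let $2\le n\le\infty$. If $f$ is linear, then
$\phi_n\equiv|f'(0)|$. Otherwise $\phi_n$ is strictly increasing on $(0,1)$,
and both $\log\phi_n(r)$ and $\phi_n(r)$ are convex functions of $\log r$.
\end{theorem}

Convexity and weak monotonicity come quickly from the three-circles theorem.
They reduce strict monotonicity to showing that, for nonlinear $f$,
\begin{equation}\label{eq:goal}
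\phi_n(r)>|f'(0)|\qquad\mbox{for all small }r>0.
\end{equation}
We keep this reduction from \cite{BMMPR}; what we change is the proof of
(\ref{eq:goal}). In \cite{BMMPR} one identifies $d_\infty$ with the
logarithmic capacity of potential theory by the Fekete-Szeg\H o Theorem,
computes the area of $f(r\D)$, and then quotes two further theorems on
compact sets,
\begin{equation}\label{eq:quoted}
\area E\le\pi(\capa E)^2\qquad\mbox{and}\qquad
\capa E\le n^{-1/(n-1)}d_n(E),
\end{equation}
the first being P\'olya's inequality; see \cite{R}. The exact value of
$d_n(\D)$ is also needed, and comes from Hadamard's determinant inequality.
A second proof in \cite[Section~3]{BMMPR} avoids (\ref{eq:quoted}) by means of
a variational argument and a computation with roots of unity. It covers only
finite $n$, and its authors suggest that P\'olya's inequality is needed for
capacity.

None of these ingredients appears in the proof below. We slide $n$ points of
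the unit circle along their rays until they meet $f(r\T)$, estimate their
distances by the law of cosines, and average over rotations. Green's formula
evaluates the average, and the resulting bound does not depend on $n$.

\begin{remark}
Taking geometric means of radii is a classical device, familiar from the
radial symmetrizations of Szeg\H o \cite{S} and Marcus \cite{M}, and
(\ref{eq:green}) below is a standard ``logarithmic area'' computation. Our
contribution is to observe that these two ideas, applied directly to
$n$-tuples of points, prove (\ref{eq:goal}). The three-circles argument
predates \cite{BMMPR}: Poggi-Corradini \cite[Theorem~B]{PC} reports that
Pommerenke used it in 1961 for univalent maps of an annulus.
\end{remark}

\begin{remark}
The note \cite{PC} also proves strict monotonicity for capacity, for a class of
univalent maps of an annulus, from Teichm\"uller's Modulsatz. Dubinin \cite{D}
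derives geometric Schwarz lemmas from symmetrization principles, and Betsakos
and Pouliasis \cite{BP} prove versions for condenser capacity and inner
radius. (We describe these last two papers from their abstracts.) We use
neither moduli, nor condensers, nor any symmetrization principle.
\end{remark}

\subsection{The area version}
The other principal theorem of \cite{BMMPR} concerns the ratio
$\phi_{\area}(r)\defeq(\pi r^2)^{-1}\area f(r\D)$; see also the earlier area
inequality of Aulaskari and Chen \cite{AC}.

\begin{theorem}[{\cite[Theorem 1.9]{BMMPR}}]\label{thm:area}
Let $f$ be analytic in $\D$. If $f$ is linear, then
$\phi_{\area}\equiv|f'(0)|^2$. Otherwise $\phi_{\area}$ is strictly increasing
on $(0,1)$.
\end{theorem}

The proof in \cite{BMMPR} selects the preimages of least modulus, checks
measurability, applies the Lipschitz change of variables formula twice, and
ends with the isoperimetric inequality and its extremal case. We instead fill
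in the holes of $f(r\D)$. The classical subordination argument applies to the
filled sets, and removing the holes again preserves monotonicity.

\subsection{Structure of the paper}
Section~\ref{sec:diam} contains the whole proof of Theorem~\ref{thm:main}.
Section~\ref{sec:area}, which is independent of it, contains the proof of
Theorem~\ref{thm:area}. Both theorems are immediate for linear maps, and
neither is affected by a translation. So {\em from now on $f$ is analytic in
$\D$, is not linear, and satisfies $f(0)=0$.}

\section{Diameter and capacity versions of Schwarz's Lemma}\label{sec:diam}

Since $f(r\D)$ is bounded and contains a disk, we have $0<\phi_n(r)<\infty$.
The first lemma is the known part of the argument \cite[Lemma~2.1]{BMMPR}; we
include its proof.

\begin{lemma}\label{lem:convex}
For $2\le n\le\infty$, $\log\phi_n(r)$ is an increasing convex function of
$\log r$.
\end{lemma}

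\begin{proof}
Let $n$ be finite. For $w\in\D^n$ the function
$g_w(z)\defeq\prod_{j<k}\bigl((f(w_kz)-f(w_jz))/z\bigr)$ is analytic in $\D$,
and
\[
N\log\bigl(d_n(\D)\phi_n(r)\bigr)=\sup_{w}\ \log\max_{|z|=r}|g_w(z)|,
\]
where we may discard those $w$ with $g_w\equiv0$. Each function under the
supremum is increasing, by the maximum principle, and convex in $\log r$, by
the three-circles theorem. Both properties pass to the supremum, and then to
the limit $n\to\infty$.
\end{proof}

The next lemma takes the place of both inequalities in (\ref{eq:quoted}).

\begin{lemma}\label{lem:rays}
Let $\rho$ be a positive, continuous, $2\pi$-periodic function, and let
$\Gamma\defeq\{\rho(t)e^{it}:t\in\R\}$. Then, for $2\le n\le\infty$,
\[
\log\frac{d_n(\Gamma)}{d_n(\D)}\ge\frac1{2\pi}\int_0^{2\pi}\log\rho(t)\,dt.
\]
\end{lemma}

\begin{proof}
It suffices to treat finite $n$. For $a,b>0$ and $\zeta,\eta\in\T$, the law of
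cosines gives
\begin{equation}\label{eq:cos}
|a\zeta-b\eta|^2=(a-b)^2+ab\,|\zeta-\eta|^2\ge ab\,|\zeta-\eta|^2.
\end{equation}
By the maximum principle in each variable, $|V|^{1/N}$ attains its maximum
$d_n(\D)$ over $\overline{\D}^{\,n}$ at some point
$(e^{it_1},\dots,e^{it_n})$. Apply (\ref{eq:cos}) to each pair of the points
$\rho(t+t_j)e^{i(t+t_j)}\in\Gamma$ and multiply. Every index lies in $n-1$
pairs, so
\[
d_n(\Gamma)\ge d_n(\D)\prod_{j=1}^n\rho(t+t_j)^{1/n}\qquad(t\in\R).
\]
Take logarithms and average over $t\in[0,2\pi]$.
\end{proof}

\begin{lemma}\label{lem:strict}
For $2\le n\le\infty$ and all small $r>0$, we have $\phi_n(r)>|f'(0)|$.
\end{lemma}

\begin{proof}
As $\phi_n>0$, we may suppose $f'(0)\ne0$. Near the origin
$f(z)=ze^{h(z)}$, where $h=u+iv$ is analytic, and is nonconstant because $f$
is not linear. Let $r$ be so small that $h$ is analytic and $|zh'(z)|<1$ on
$r\overline{\D}$. At $z=re^{i\theta}$, the argument of $f(z)$ is
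$t=\theta+v(z)$, and $dt/d\theta=1+\rea(zh'(z))>0$. Since $t$ increases by
$2\pi$ when $\theta$ does, $\Gamma\defeq r^{-1}f(r\T)$ is a curve as in
Lemma~\ref{lem:rays}, with $\log\rho(t)=u(z)$. It lies in the closure of
$r^{-1}f(r\D)$. Hence
\begin{equation}\label{eq:green}
\log\phi_n(r)\ge\frac1{2\pi}\int_{r\T}u\,(d\theta+dv)
=\log|f'(0)|+\frac1{2\pi}\iint_{r\D}|h'|^2\,dx\,dy,
\end{equation}
by the mean value property of $u$ and Green's formula, with
$u_xv_y-u_yv_x=|h'|^2$. The last integral is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma~\ref{lem:convex} gives both convexity statements, because the
exponential of a convex function is convex. Suppose $\phi_n(a)=\phi_n(b)$ with
$0<a<b<1$. An increasing convex function that is constant on an interval is
constant to the left of it, so $\phi_n$ equals a constant $c$ on $(0,b]$. Now
$f(r\D)$ lies in a disk of radius $\max_{|z|=r}|f(z)|$, whence
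\[
c\le\lim_{r\downarrow0}\ r^{-1}\max_{|z|=r}|f(z)|=|f'(0)|.
\]
This contradicts Lemma~\ref{lem:strict}.
\end{proof}

\begin{remark}
If one prefers to define the capacity of the open set $f(r\D)$ as the supremum
of the capacities of its compact subsets, one gets
$\sup_{s<r}d_\infty(f(s\D))$. This equals $d_\infty(f(r\D))$, since
$\phi_\infty$ is continuous by Lemma~\ref{lem:convex}.
\end{remark}

\begin{remark}
Suppose $d_n(f(\D))\le d_n(\D)$. Then $\phi_n(s)\le1/s$ for all $s<1$. So
Theorem~\ref{thm:main} and Lemma~\ref{lem:strict} give
$|f'(0)|<\phi_n(r)<1$ for $0<r<1$, our $f$ being nonlinear. For $n=2$ this
recovers the Landau-Toeplitz Theorem with its case of equality.
\end{remark}

\section{Area version of Schwarz's Lemma}\label{sec:area}

We begin by filling in the holes. For $0<r<1$, let $X_r$ be the component of
$(\C\cup\{\infty\})\setminus f(r\D)$ that contains $\infty$, and put
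\[
G_r\defeq\C\setminus X_r,\qquad S(r)\defeq\area G_r,\qquad
A(r)\defeq\area f(r\D).
\]
The sets $G_r$ are bounded and open, they increase with $r$, and
$A(r)\le S(r)$.

\begin{fact}\label{fact}
{\rm(a)} A connected set disjoint from $f(r\D)$ either lies in $G_r$ or is
disjoint from $G_r$.
{\rm(b)} $G_r$ is the smallest simply connected domain in $\C$ that contains
$f(r\D)$.
\end{fact}

Part (a) holds because $X_r$ is a component. For (b), a component of $G_r$
that missed $f(r\D)$ could be adjoined to $X_r$, which contains its boundary,
and this would contradict the maximality of $X_r$. So $G_r$ is connected, and
it is simply connected because $X_r$ is connected. Finally, if a simply
connected domain in $\C$ contains $f(r\D)$, then its complement in the sphere
is connected and contains $\infty$, so it lies in $X_r$.

\begin{lemma}\label{lem:filled}
The function $S(r)/r^2$ is strictly increasing on $(0,1)$.
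\end{lemma}

\begin{proof}
Fix $0<r<s<1$, and let $F(z)=\sum_{k\ge1}c_kz^k$ be a Riemann map of $s\D$
onto $G_s$. Then $\omega\defeq F^{-1}\circ f$ maps $s\D$ into itself and fixes
$0$. By Schwarz's Lemma, $\omega(r\D)\subset t\D$ for some $t\le r$, and we
choose $t<r$ unless $\omega$ is a rotation. Fact~\ref{fact}(b) gives
$G_r\subset F(t\D)$. Therefore
\[
S(r)\le\pi\sum_{k\ge1}k|c_k|^2t^{2k}
\le\frac{t^2}{s^2}\,\pi\sum_{k\ge1}k|c_k|^2s^{2k}
\le\frac{r^2}{s^2}\,S(s).
\]
Equality throughout would force $F$ to be linear and $\omega$ to be a
rotation, and then $f$ would be linear.
\end{proof}

Next we remove the holes. The point is that $G_r$ absorbs each of them all at
once.

\begin{lemma}\label{lem:holes}
If $0<a<b<1$, then $\area\bigl(G_a\cup f(b\D)\bigr)\ge(b/a)^2S(a)$.
\end{lemma}

\begin{proof}
Let $U$ be a union of finitely many components of the open set
$H\defeq G_b\setminus f(b\overline{\D})$. For $a\le r\le b$ put
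\[
m(r)\defeq\area\bigl(U\cap(G_r\setminus G_a)\bigr),\qquad
B(r)\defeq S(r)-m(r)=\area\bigl(G_a\cup(G_r\setminus U)\bigr).
\]
Both functions are increasing. By Fact~\ref{fact}(a), each component of $U$
contributes to $m(r)$ either nothing or its whole area. So $m$ is a
nonnegative step function with finitely many steps. On an interval where $m$
is constant, the function $B(r)/r^2=S(r)/r^2-m/r^2$ is increasing by
Lemma~\ref{lem:filled}. At the endpoints of these intervals it can only jump
upward, because $B$ is increasing. Thus it is increasing on all of $[a,b]$,
and
\[
\area\bigl(G_a\cup(G_b\setminus U)\bigr)=B(b)\ge(b/a)^2B(a)=(b/a)^2S(a).
\]
Now let $U$ increase to $H$, which has at most countably many components. The
lemma follows, since $G_b\setminus H$ differs from $f(b\D)$ by a subset of the
curve $f(b\T)$, which has area zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:area}]
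Let $0<a<b<1$. Both $G_a$ and $f(b\D)$ contain $f(a\D)$, so
Lemma~\ref{lem:holes} gives $S(a)+A(b)-A(a)\ge(b/a)^2S(a)$. Rearranging,
\[
\frac{A(b)}{b^2}-\frac{A(a)}{a^2}\ge
\left(\frac1{a^2}-\frac1{b^2}\right)\bigl(S(a)-A(a)\bigr)\ge0.
\]
Hence $\phi_{\area}$ is increasing. If it were constant on an interval
$[s,t]$ with $s<t$, the same inequality would give $S=A$ on $[s,t)$. Then
$S(r)/r^2$ would be constant there, contrary to Lemma~\ref{lem:filled}.
\end{proof}

\end{document}
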